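\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ga}{\alpha}
\newcommand{\gf}{\varphi}
\newcommand{\gz}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pc}{\mathcal{PC}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\FN}{\mathcal{F}_N}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\irr}{HT_N}
\newcommand{\ex}{\operatorname{Exp}}
\newcommand{\co}[1]{^{\circ #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unique ergodicity of neutral quadratic polynomials]
{A short proof of unique ergodicity for neutral quadratic polynomials of high type}
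\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F50, Secondary: 37F25, 37A25}

\begin{abstract}
Avila and Cheraghi proved that $P_\ga(z)=e^{2\pi\ii\ga}z+z^2$ is uniquely ergodic on its
postcritical set when $\ga$ is of high type. We deduce their theorem from an estimate on a single
step of near parabolic renormalization: time is accelerated by a factor of about $1/\ga$, whereas
a holomorphic observable vanishing at $0$ grows by a factor $O(\log(1/\ga))$. The proof makes no
distinction between linearizable and non-linearizable maps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ga$ be irrational and let
\[P_\ga(z)=e^{2\pi\ii\ga}z+z^2.\]
The \textit{postcritical set} $\pc(P_\ga)$ is the closure of the orbit of the critical value.
By a theorem of Lyubich \cite{Ly83}, it contains the $\omega$-limit set of Lebesgue almost every
point of the Julia set $J(P_\ga)$. The statistics of typical orbits in $J(P_\ga)$ are therefore
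determined as soon as $\pc(P_\ga)$ is known to carry only one invariant probability measure.
The question is not vacuous, since $J(P_\ga)$ may have positive area \cite{BC12}.

The renormalization scheme of Inou and Shishikura \cite{IS06} gives access to the critical orbit
when $\ga$ is of \textit{high type}. This means that, for a sufficiently large $N$, it belongs to
the set $\irr$ of numbers
\[a_{-1}+\cfrac{\eps_0}{a_0+\cfrac{\eps_1}{a_1+\cdots}}\,,\qquad
a_{-1}\in\mathbb{Z},\quad \eps_i=\pm1,\quad a_i\in\mathbb{Z},\quad a_i\geq N\quad (i\geq0).\]
Our purpose is to give a short proof of the following theorem and its corollary, which are due to
Avila and Cheraghi \cite{AC18}.

\begin{mainthm}\label{T:main}
There is $N$ such that $P_\ga:\pc(P_\ga)\to\pc(P_\ga)$ is uniquely ergodic for every $\ga\in\irr$.
The invariant probability is the harmonic measure of the Siegel disk seen from $0$ if $P_\ga$ is
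linearizable at $0$, and the Dirac mass at $0$ otherwise.
\end{mainthm}

\begin{maincor}\label{C:physical}
For $\ga\in\irr$, the orbit of Lebesgue almost every point of $J(P_\ga)$ is equidistributed with
respect to this measure.
\end{maincor}

As in \cite{AC18}, the result extends to the Inou-Shishikura classes $\IS_\ga$, whose definition
is recalled in Section~\ref{SS:class}.

\begin{mainthm}\label{T:class}
For the same $N$, every $f\in\IS_\ga$ with $\ga\in\irr$ is uniquely ergodic on $\pc(f)$.
\end{mainthm}

The original proof covers the postcritical set by sectors coming from a deep level of the
renormalization tower, and shows that most of them lie close to $0$ or to the Siegel disk. It rests
on Cheraghi's distortion estimates for Fatou coordinates \cite{Ch13,Ch19} and on a study of the
Brjuno series of $\ga$, with separate arguments in several arithmetic cases. That analysis also
produces periodic cycles near the Siegel disk, a result which we do not recover.

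Here we renormalize the observable together with the map. Let $\gf$ be holomorphic, with
$|\gf|\leq1$ and $\gf(0)=0$. One iterate of the renormalization $\rr f$ stands for about $1/\ga$
iterates of $f$. After correction by a coboundary, the sum of $\gf$ over these iterates is a
holomorphic function $\hat\gf$ on the domain of $\rr f$, again vanishing at $0$. Cauchy's estimate
and the maximum principle give $|\hat\gf|\leq C\log(1/\ga)$. Hence the largest asymptotic Birkhoff
average $\Theta$, taken over all maps of high type and all such observables, satisfies
$\Theta\leq\Theta/2$. Thus $\Theta=0$, and a classical approximation theorem takes us from
holomorphic observables to continuous ones. From renormalization theory we use only
Theorem~\ref{T:IS}, the existence of the scheme, which is also the starting point of \cite{AC18}.
No lemma proved in that paper is needed.

The closest argument known to us is P\'erez-Marco's recent proof that non-linearizable hedgehogs
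are uniquely ergodic, for every irrational rotation number \cite{PM26}. Two ideas used below appear
there: the reduction to polynomial observables by approximation, and the use of the maximum
principle to compare a holomorphic Birkhoff sum with its value at the fixed point. That proof
relies on quasi-invariant curves and requires the map to be injective near the invariant set. It
does not apply to $\pc(P_\ga)$, which contains the critical point \cite{Ma93}. Inducing observables
along a renormalization is a familiar device for rotations and interval exchanges, see for instance
\cite{MMY05}, and our coboundary comes from a classical summation formula \cite{No23}.

\section{Near parabolic renormalization}

\subsection{The Inou-Shishikura class}\label{SS:class}
Let $P(z)=z(1+z)^2$, and let $v=-4/27$ be its non-zero critical value. Let $U$ be the image under
$z\mapsto-4z/(1+z)^2$ of the complement, in the Riemann sphere, of the ellipse
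\[\Big\{x+\ii y:\Big(\frac{x+0.18}{1.24}\Big)^2+\Big(\frac{y}{1.04}\Big)^2\leq1\Big\}.\]
It is a bounded Jordan domain, symmetric about the real axis, with $0\in U$ and
$-1\notin\overline U$. For $\ga\in\mathbb{R}$, the class $\IS_\ga$ consists of the maps
\[f(z)=P\circ\psi^{-1}(e^{2\pi\ii\ga}z),\qquad z\in U_f=e^{-2\pi\ii\ga}\psi(U),\]
where $\psi:U\to\cc$ is univalent, extends quasi-conformally to $\cc$, and satisfies $\psi(0)=0$
and $\psi'(0)=1$. Such a map fixes $0$ and has $v$ as its only critical value. We replace $P_\ga$
by the linearly conjugate polynomial
\[Q_\ga(z)=e^{2\pi\ii\ga}z+\tfrac{27}{16}e^{4\pi\ii\ga}z^2,\]
whose critical value is also $v$. For the moment its domain is $U_{Q_\ga}=\cc$.

\subsection{Fatou coordinates and renormalization}
Put
\[\ex(\gz)=v\,e^{2\pi\ii\gz},\qquad T=\{\gz\in\cc:1/2\leq\Re\gz\leq3/2\}.\]

\begin{thm}[Inou-Shishikura \cite{IS06}; see \cite{BC12,Ch19}]\label{T:IS}
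There are $\ga^*>0$, an integer $K$ and a domain $V\supset\overline U$ with the following
property. For every $f\in\IS_\ga\cup\{Q_\ga\}$ with $0<\ga\leq\ga^*$, there are a number
$a\in[1/\ga-K,1/\ga]$, an integer $k\in[2,K]$, a univalent map
\[\chi:\Sigma=\{\gz\in\cc:0<\Re\gz<a\}\to U_f,\]
and a map $\rr f\in\IS_{-1/\ga}$, such that:
\begin{itemize}
\item[(a)] We have $\chi(1)=v$, and $\chi(\gz+1)=f(\chi(\gz))$ whenever $\gz,\gz+1\in\Sigma$.
Moreover, $\chi(\gz)\to0$ uniformly as $\Im\gz\to+\infty$.
\item[(b)] For every $w\in U_{\rr f}\setminus\{0\}$ there are $\gz\in\Sigma$ and $\gz'\in T$ with
\[\ex(\gz)=w,\qquad f\co{k}(\chi(\gz))=\chi(\gz'),\qquad\ex(\gz')=\rr f(w).\]
The set $\chi(\Sigma)$ and all the points $f\co{j}(\chi(\gz))$, $0\leq j\leq k$, so obtained lie
in one compact subset of $U_f$.
\item[(c)] The map $\psi$ associated with $\rr f$ extends univalently to $V$.
\end{itemize}
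\end{thm}

In the usual notation, for which see \cite[Section~2]{Ch19}, $\chi$ is the inverse of the perturbed
Fatou coordinate, and the petal $\chi(\Sigma)$ is a Jordan domain with $0$ at its upper end. The
width of $\Sigma$ is given by \cite[Proposition~12]{BC12} or \cite[Proposition~2.4]{Ch19}. Item (b)
spells out the definition of $\rr f$: one pulls back $\chi(T\cap\{\Im\gz>-2\})$ through the critical
point until it lies in the petal again, which takes $k$ steps, and one projects
$\chi^{-1}\circ f\co{k}\circ\chi$ by $\ex$. We have $k\geq2$ because the critical point is not in
the petal, and the uniform upper bound on $k$ is in \cite{Ch19}; see also \cite{BC12}. Finally,
\cite[Main Theorem~3]{IS06} says that the projected map restricts to an element of $\IS_{-1/\ga}$
which satisfies (c).

We decrease $\ga^*$ so that $1/\ga^*\geq2K+4$. Then
\begin{equation}\label{E:wide}
a-k\geq4\qquad\text{and}\qquad a-\frac32\geq\frac1{2\ga}.
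\end{equation}
For $f=Q_\ga$ we now take as $U_f$ a disk centered at $0$ which contains the compact set in (b).
A constant is called \textit{universal} if it depends on neither $f$ nor $\ga$.

The next lemma describes one return of an orbit to $\chi(T)$.

\begin{lem}\label{L:return}
There is a universal $B\geq1$ such that the following hold for $f$ as in Theorem~\ref{T:IS} and
$F=\rr f$.
\begin{itemize}
\item[(a)] The closed disk $D=\{0\}\cup\ex(\{\Im\gz\geq B\})$ is contained in $U_F$.
\item[(b)] Let $\xi\in T$ with $w=\ex(\xi)\in U_F$, and let $\gz,\gz'$ be given by
Theorem~\ref{T:IS}(b). Then $\Re\gz\geq a-k$, the number $r=\gz-\xi+k$ is an integer, and
\[f\co{r}(\chi(\xi))=\chi(\gz'),\qquad a-\tfrac32\leq r\leq a+k,\qquad
\Im\xi\geq-B,\qquad|\gz'-\xi|\leq B.\]
\end{itemize}
\end{lem}

\begin{proof}
By Koebe's theorems, the normalized univalent maps $\psi$ on $V$ form a compact family, and
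$\psi(U)$ contains a fixed disk about $0$. Hence $|\psi(z)/z|$ is bounded above and below on
$\overline U$ by positive universal constants. So is $|P(z)/z|=|1+z|^2$. By
Theorem~\ref{T:IS}(c), there is thus a universal $C_0$ such that
\[\{|w|<1/C_0\}\subset U_F\subset\{|w|<C_0\},\qquad
1/C_0\leq|F(w)/w|\leq C_0\quad\text{on }U_F\setminus\{0\}.\]
Taking logarithms gives (a), the lower bound on $\Im\xi$, and a bound on $|\Im(\gz'-\xi)|$. Also
$|\Re(\gz'-\xi)|\leq1$.

If $\Re\gz<a-k$, then $\chi(\gz')=f\co{k}(\chi(\gz))=\chi(\gz+k)$, so $\gz'=\gz+k$ has real part
greater than $2$. This contradicts $\gz'\in T$. Since $\ex(\gz)=\ex(\xi)$, it follows that
$m=\gz-\xi$ is an integer with $0<a-k-3/2\leq m<a$. By Theorem~\ref{T:IS}(a) we have
$f\co{m}(\chi(\xi))=\chi(\gz)$, which gives the assertions about $r=m+k$.
\end{proof}

\subsection{Maps of high type and their critical orbits}\label{SS:high}
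Let $N\geq1+1/\ga^*$ and
\[\FN=\bigcup_{\ga\in\irr}\big(\IS_\ga\cup\{Q_\ga\}\big).\]
This family is invariant under the symmetry $f\mapsto f^*$, where $f^*(z)=\overline{f(\bar z)}$,
which changes the sign of $\ga$. Every element of $\irr$ is congruent modulo $1$ to $\pm\ga$ for
some $\ga\in\irr$ with
\begin{equation}\label{E:small}
0<\ga\leq1/(N-1),
\end{equation}
and then $-1/\ga\in\irr$ as well. So, after replacing $f\in\FN$ by $f^*$ if necessary, we may assume
that \eqref{E:small} holds. Then $F=\rr f$ is defined and belongs to $\FN$.

Let $w_i=F\co{i}(v)$ and $\xi_0=1$. As long as $w_i\in U_F$, apply Lemma~\ref{L:return}(b) to
$\xi=\xi_i$ and set $\xi_{i+1}=\gz'$ and $r_i=r$. We obtain
\begin{equation}\label{E:blocks}
\chi(\xi_0)=v,\qquad\ex(\xi_i)=w_i,\qquad f\co{r_i}(\chi(\xi_i))=\chi(\xi_{i+1}).
\end{equation}
The following consequence is well known.

\begin{lem}\label{L:infinite}
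For $f\in\FN$, all iterates of $v$ are defined, and their closure $\pc(f)$ is a compact subset of
$U_f$.
\end{lem}

\begin{proof}
Every map in $\FN$ is defined at $v=\chi(1)$. If every map in $\FN$ can be iterated $n$ times at
$v$, then by \eqref{E:blocks} every one can be iterated $2n$ times, as $r_i\geq2$. So all iterates
are defined. They lie in the compact set of Theorem~\ref{T:IS}(b).
\end{proof}

\section{Renormalization of observables}

Let $\HH(f)$ be the space of bounded holomorphic functions on $U_f$ which vanish at $0$, with the
supremum norm. We write $S^f_n\gf=\sum_{j=0}^{n-1}\gf\circ f\co{j}$ wherever this sum is defined.

\subsection{A difference equation}
We first show that an observable is a coboundary on the petal. The kernel in the proof is the one
used in N\"orlund's theory of summation \cite{No23}.

\begin{lem}\label{L:difference}
Let $g$ be holomorphic on $\Sigma$, with $|g|\leq1$ and $g(\gz)\to0$ uniformly as
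$\Im\gz\to+\infty$. There is a holomorphic function $u$ on $\Sigma$ such that
\begin{equation}\label{E:difference}
u(\gz+1)-u(\gz)=g(\gz)\qquad\text{whenever }\gz,\gz+1\in\Sigma.
\end{equation}
On $T$ it satisfies $|u'|\leq1$, and $u'(\gz)\to0$ uniformly as $\Im\gz\to+\infty$.
\end{lem}

\begin{proof}
The function $\rho(t)=\pi/(2\cosh^2\pi t)$ has integral $1$ over $\mathbb{R}$. Define the
holomorphic function
\[G(\gz)=\int_{\mathbb{R}}g(\gz-\tfrac12+\ii t)\,\rho(t)\,dt,\qquad \tfrac12<\Re\gz<a+\tfrac12.\]
Then $|G(\gz)|\leq\eta(\Im\gz)$, where $\eta(y)=\int\sup_{\Im s=y+t}|g(s)|\,\rho(t)\,dt$. We have
$\eta\leq1$, and $\eta(y)\to0$ as $y\to+\infty$ by dominated convergence.

For $1/2<\Re\gz<a-1/2$, integrate $s\mapsto\pi^2g(s)/\sin^2\pi(s-\gz)$ over the boundary of the
strip $|\Re(s-\gz)|\leq1/2$. The integrand decays exponentially at both ends. Its only pole in the
strip is $\gz$, with residue $g'(\gz)$. As $\sin^2\pi(\pm\frac12+\ii t)=\cosh^2\pi t$, the residue
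theorem reads
\[G(\gz+1)-G(\gz)=g'(\gz).\]
Let $u$ be a primitive of $G$. Then $u(\gz+1)-u(\gz)-g(\gz)$ is constant, and letting
$\Im\gz\to+\infty$ shows that it is zero. The formula $u(\gz)=u(\gz+1)-g(\gz)$ extends $u$ to all
of $\Sigma$. By continuity, $|u'(\gz)|\leq\eta(\Im\gz)$ holds on $\Re\gz=1/2$ too.
\end{proof}

\subsection{The induced observable}
Let $f$ be as in Theorem~\ref{T:IS}, let $F=\rr f$, and let $\gf\in\HH(f)$ with $\|\gf\|\leq1$.
Lemma~\ref{L:difference} applies to $g=\gf\circ\chi$, and the resulting function $u$ satisfies
\begin{equation}\label{E:telescope}
S^f_m\gf(\chi(\gz))=u(\gz+m)-u(\gz)\qquad\text{whenever }m\geq1\text{ and }\gz,\gz+m\in\Sigma.
\end{equation}

\begin{propo}\label{P:induced}
There is $\hat\gf\in\HH(F)$ such that, for all $\xi$, $\gz'$ and $r$ as in
Lemma~\ref{L:return}(b),
\begin{equation}\label{E:induced}
\hat\gf(\ex(\xi))=S^f_r\gf(\chi(\xi))+u(\xi)-u(\gz').
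\end{equation}
It satisfies $\|\hat\gf\|\leq C\log(1/\ga)$, where $C$ is universal.
\end{propo}

\begin{proof}
\emph{Construction.} Let $\Omega$ be the open set of points $\gz\in\Sigma$ with $\Re\gz>2$ for
which $f\co{k}(\chi(\gz))$ is defined and belongs to $\chi(\{0<\Re s<2\})$. On $\Omega$ define the
holomorphic functions
\[E=\chi^{-1}\circ f\co{k}\circ\chi,\qquad H=u+(S^f_k\gf)\circ\chi-u\circ E.\]
Suppose that $\gz$ and $\gz+m$ lie in $\Omega$, for an integer $m\geq1$. Then $E(\gz)+m\in\Sigma$,
because $\Re E(\gz)<\Re\gz$. Split the first $m+k$ iterates of $\chi(\gz)$ once at time $m$, and
once at time $k$. Comparing the end points gives $E(\gz+m)=E(\gz)+m$. Comparing the sums of $\gf$
gives, by \eqref{E:telescope},
\[u(\gz+m)-u(\gz)+S^f_k\gf(\chi(\gz+m))=S^f_k\gf(\chi(\gz))+u(E(\gz)+m)-u(E(\gz)).\]
That is, $H(\gz+m)=H(\gz)$. Hence $H=\hat\gf\circ\ex$ for a holomorphic function $\hat\gf$ on
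$\ex(\Omega)$.

The point $\gz$ in Lemma~\ref{L:return}(b) has $\Re\gz\geq a-k>2$, so it belongs to $\Omega$, and
$E(\gz)=\gz'$. Therefore $\hat\gf$ is defined on $U_F\setminus\{0\}$. Formula \eqref{E:induced}
follows from $u(\gz)=u(\xi)+S^f_{r-k}\gf(\chi(\xi))$.

\medskip
\emph{The value at $0$.} Keep $f$ fixed, and let $\Im\xi\to+\infty$ in \eqref{E:induced}. Then
$\chi(\xi)\to0$. Since $r\leq a+k$ and $f(0)=\gf(0)=0$, the Birkhoff sum tends to $0$. So does
$u(\xi)-u(\gz')$, because $|\gz'-\xi|\leq B$ and $u'\to0$. Thus $\hat\gf$ extends holomorphically
to $U_F$, with $\hat\gf(0)=0$.

\medskip
\emph{The bound.} Let $n=\lfloor a\rfloor-2$ and $c=\sum_{j=0}^{n-1}g(1+j)$. First take $w\in U_F$
outside the interior of $D$. Then $w=\ex(\xi)$ with $\xi\in T$ and $|\Im\xi|\leq B$, so that
$|\xi-1|\leq2B$. The first $n$ terms of the Birkhoff sum in \eqref{E:induced} are $g(\xi+j)$,
$0\leq j<n$, and there are at most $K+3$ other terms. The segment from $1+j$ to $\xi+j$ lies at
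distance at least
\[d_j=\min\{j+\tfrac12,\;n-j+\tfrac12\}\]
from $\partial\Sigma$. By Cauchy's estimate, $|g'|\leq1/d_j$ on this segment. Since
$|u(\xi)-u(\gz')|\leq B$ and $\sum_j1/d_j\leq3(1+\log n)$, we get
\[|\hat\gf(w)-c|\leq\sum_{j=0}^{n-1}\frac{2B}{d_j}+(K+3)+B\leq\frac C2\log\frac1\ga\]
for a universal $C$. This holds in particular on $\partial D$, and so on $D$ by the maximum
principle. At $w=0$ it gives $|c|\leq\frac C2\log(1/\ga)$. Hence $\|\hat\gf\|\leq C\log(1/\ga)$.
\end{proof}

\subsection{Birkhoff averages along the critical orbit}
For $f\in\FN$ and $\gf\in\HH(f)$, define
\[M(f,\gf)=\limsup_{n\to\infty}\ \sup_{m\geq0}\ \frac1n\big|S^f_n\gf(f\co{m}(v))\big|.\]
Note that $M(f,\gf)\leq\|\gf\|$ and $M(f^*,\gf^*)=M(f,\gf)$.

\begin{lem}\label{L:time}
If $f\in\FN$ satisfies \eqref{E:small} and $\|\gf\|\leq1$, then
$M(f,\gf)\leq2\ga\,M(\rr f,\hat\gf)$.
\end{lem}

\begin{proof}
Let $F=\rr f$. By \eqref{E:blocks}, the orbit of $v$ under $f$ is divided into consecutive blocks.
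The $i$-th block starts at $\chi(\xi_i)$, and its length $r_i$ lies between $1/(2\ga)$ and $a+k$ by
\eqref{E:wide}. For large $n$, the $n$ points of the orbit starting at $f\co{m}(v)$ consist of $q$
complete blocks, say those numbered $i,\dots,i+q-1$, and at most $2(a+k)$ other points. Here
\[\frac{n}{a+k}-2\leq q\leq2\ga n.\]
By \eqref{E:induced}, the sum of $\gf$ over the complete blocks is
\[S^F_q\hat\gf(w_i)+u(\xi_{i+q})-u(\xi_i).\]
Both $\xi_i$ and $\xi_{i+q}$ lie in the half-strip $T\cap\{\Im\gz\geq-B\}$, at distance at most
$Bq\leq Bn$ from each other. Given $\eps>0$, we have $|u'|\leq\eps$ outside a bounded part of this
half-strip, and $|u'|\leq1$ on all of it. Thus $|u(\xi_{i+q})-u(\xi_i)|\leq\eps Bn+C_\eps$, with
$C_\eps$ independent of $m$ and $n$. Therefore
\[\frac1n\big|S^f_n\gf(f\co{m}(v))\big|\leq
2\ga\cdot\frac1q\big|S^F_q\hat\gf(w_i)\big|+\eps B+\frac{C_\eps+2(a+k)}{n}.\]
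Let $n\to\infty$, so that $q\to\infty$ uniformly in $m$, and then let $\eps\to0$.
\end{proof}

We now fix $N\geq1+1/\ga^*$ so large that $2C\ga\log(1/\ga)\leq1/2$ for all $\ga$ satisfying
\eqref{E:small}.

\begin{propo}\label{P:mean}
Let $f\in\FN$, and let $\mu$ be an invariant probability on $\pc(f)$. Then
\begin{equation}\label{E:mean}
\int\gf\,d\mu=\gf(0)\qquad\text{for every polynomial }\gf.
\end{equation}
\end{propo}

\begin{proof}
Let
\[\Theta=\sup\{M(f,\gf):f\in\FN,\ \gf\in\HH(f),\ \|\gf\|\leq1\}\leq1.\]
By symmetry, the supremum may be taken over maps satisfying \eqref{E:small}. For these,
Lemma~\ref{L:time} and Proposition~\ref{P:induced} give
\[M(f,\gf)\leq2\ga\,\|\hat\gf\|\,\Theta\leq2C\ga\log(1/\ga)\,\Theta\leq\Theta/2.\]
Hence $\Theta=0$.

If $\gf$ is a polynomial, then $\gf-\gf(0)\in\HH(f)$, since $U_f$ is bounded. So $\frac1nS^f_n\gf$
converges to $\gf(0)$ uniformly on the orbit of $v$, and by continuity on its closure $\pc(f)$.
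Integrating against $\mu$ gives \eqref{E:mean}.
\end{proof}

\section{Unique ergodicity}

The Walsh-Lebesgue theorem \cite[Chapter~II, Section~3]{Ga69} states that if $X\subset\cc$ is
compact and has connected complement, then every continuous real function on $\partial X$ is a
uniform limit of real parts of polynomials. In particular, at most one probability measure on
$\partial X$ satisfies \eqref{E:mean}. A continuous self-map of a compact metric space always has
an invariant probability, so only uniqueness has to be proved.

\subsection{Quadratic polynomials}
We recall from \cite{Mi06} that $J(P_\ga)$ is the boundary of the filled Julia set, a compact set
with connected complement. For irrational $\ga$, it contains the critical point, and hence
$\pc(P_\ga)$. It also contains the boundary of the Siegel disk in the linearizable case, and $0$ in
the non-linearizable case.

\begin{proof}[Proof of Theorem~\ref{T:main}]
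Property \eqref{E:mean} is preserved by the linear conjugacy between $Q_\ga$ and $P_\ga$. So every
invariant probability on $\pc(P_\ga)$ is a measure on $J(P_\ga)$ satisfying \eqref{E:mean}. By the
Walsh-Lebesgue theorem there is only one such measure. In the linearizable case, the harmonic
measure of the Siegel disk seen from $0$ is carried by $J(P_\ga)$ and satisfies \eqref{E:mean}. In
the other case, the same is true of the Dirac mass at $0$. This identifies the invariant
probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:physical}]
We argue as in \cite{AC18}. By Lyubich's theorem, for almost every $z\in J(P_\ga)$, all weak limits
of the measures $\frac1n\sum_{j<n}\delta_{P_\ga\co{j}(z)}$ are carried by $\pc(P_\ga)$. They are
invariant, so they all coincide with the measure of Theorem~\ref{T:main}.
\end{proof}

\subsection{Maps in the Inou-Shishikura class}
For these maps, the filled postcritical set takes the place of the filled Julia set.

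\begin{proof}[Proof of Theorem~\ref{T:class}]
Let $X$ be the union of $\pc(f)$ and the bounded components of its complement. Since $U_f$ is simply
connected, $X\subset U_f$. The maximum principle gives $f(X)\subset X$, and so the open map $f$ sends
the interior of $X$ into itself. If all invariant probabilities on $\pc(f)$ are carried by
$\partial X$, we conclude by Proposition~\ref{P:mean} and the Walsh-Lebesgue theorem.

Otherwise, by Poincar\'e recurrence, some component $W$ of the interior of $X$ contains a recurrent
point of $\pc(f)$. Then $W$ is bounded and simply connected, $f\co{p}(W)\subset W$ for a least
$p\geq1$, and the orbit of $v$ enters $W$. Since $f\co{p}:W\to W$ has a recurrent point, it has a
fixed point by the Denjoy-Wolff theorem. By the Schwarz lemma, either this point attracts all of
$W$, or $f\co{p}|_W$ is conjugate to a rotation. Hence the limit set $\omega(v)$ is a periodic orbit,
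or a cycle of $p$ Jordan curves on each of which $f\co{p}$ is conjugate to an irrational rotation.
In both cases $\omega(v)$ carries exactly one invariant probability. As every recurrent point of
$\pc(f)$ lies in $\omega(v)$, the same holds for $\pc(f)$.
\end{proof}

\end{document}
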